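# Spectrum of a solid with a dense cloud of inclusions: sharp remainders and range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate eigenvalues and eigenfunctions of the Laplacian in a three-dimensional body with a Neumann boundary and an arbitrary cloud of Dirichlet inclusions of size $\varepsilon$ and separation $d$. Maz'ya, Movchan and Nieves treated the first eigenpair for $\varepsilon<c\,d^3$, with remainder $O(\varepsilon^2d^{-6})$. Keeping the spectral parameter in the algebraic system, we obtain the relative error $O(\varepsilon^3d^{-3})$ for all eigenvalues up to $d^{-2}$, in the whole range $\varepsilon\le c\,d$. No formula based on the positions and capacities of the inclusions does better. Eigenfunctions are approximated both in $L_2$ and uniformly. The approximation of the first eigenfunction is valid for every cloud if $\varepsilon\le\tau d^3\log^2(1/d)$ and $\tau<36\sqrt2/(\pi L^2)$, where $L$ is the inner diameter of the body. Above this constant, positions and capacities no longer determine the first eigenfunction.

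## 1 Introduction and highlights

The meso-scale method of Maz'ya and Movchan [1] represents a field in a body with many small inclusions as a combination of model fields. The coefficients solve a finite algebraic system, and no periodicity is required.

Maz'ya, Movchan and Nieves [2] applied the method to the first eigenvalue and eigenfunction of the Laplacian. Their constraint $\varepsilon<c\,d^3$ makes the total capacity of the cloud small, so that the eigenfunction is nearly constant away from the inclusions. We determine how accurate an approximation of this kind can be, and how dense the cloud may become before it fails.

### 1.1 Background and earlier work

**Compound and meso-scale approximations.** Eigenvalue asymptotics for a fixed number of holes are developed in [3]. For Poisson's equation and a large cloud, the algebraic system of [1] is solvable when $\varepsilon<c\,d$, and a uniform remainder estimate is proved there when $\varepsilon<c\,d^{7/4}$. Theorems 1 and 2 of [2] give the first eigenfunction in $L_2$, and the first eigenvalue, with remainders $O(\varepsilon^2d^{-6})$. Additional terms reduce these to $O(\varepsilon^{5/2}d^{-15/2})$, still for $\varepsilon<c\,d^3$.

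**Homogenisation and point interactions.** The regime $\varepsilon\sim d^3$ is that of the crushed ice problem [4]. For periodic holes, spectral convergence rates are proved in [5, 6]. The idea of replacing holes by point interactions in an eigenvalue problem was used by Ozawa [7]. Fluctuations for random holes are studied in [8, 9]. In scattering theory the same replacement is the Foldy–Lax approximation; see [10]. Thus the model used below is classical. Our contribution is its sharp error, uniform over all clouds, and its exact range of validity.

**Tunnelling.** A dense cloud acts as a potential barrier. Exponential lower bounds for spectral gaps, saturated by double wells, were given in one dimension by Kirsch and Simon [11]. The instability of a double-well ground state under a tiny perturbation is the subject of [12, 13]. We use these ideas, together with Agmon's weighted estimates [14] and Hales's theorem on sphere packings [15].

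### 1.2 Highlights of the results

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary, and let $\Phi(x)=1/(4\pi|x|)$. An inclusion $K_j$ is the closure of a smooth bounded domain with connected exterior. Its capacitary potential, equal to $1$ on $K_j$, is $P_j=c_j\,\Phi*\sigma_j$, where $c_j=\operatorname{cap}(K_j)$ and $\sigma_j$ is a probability measure on $\partial K_j$. The *centre* of $K_j$ is $O_j=\int y\,d\sigma_j(y)$. Put $\Phi_j=\Phi(\cdot-O_j)$.

We call $K_1,\dots,K_N$ an *$(\varepsilon,d)$-cloud* if $K_j\subset\overline B(O_j,\varepsilon)$ and the open balls $B_j=B(O_j,d)$ are disjoint and lie in $\Omega$. The choice of centres is no restriction: moving arbitrary reference points to the centres replaces $(\varepsilon,d)$ by $(2\varepsilon,d-\varepsilon)$. Unlike [2], we allow the cloud to approach $\partial\Omega$. Set
$$\eta=\frac\varepsilon d,\qquad \mu=\frac{\varepsilon}{d^3},\qquad \Omega_N=\Omega\setminus\bigcup_jK_j,\qquad \Omega'=\Omega\setminus\bigcup_jB(O_j,d/2).$$

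We consider the problem
$$\Delta u+\lambda u=0\ \text{ in }\Omega_N,\qquad \partial_nu=0\ \text{ on }\partial\Omega,\qquad u=0\ \text{ on }\partial K_j. \tag{1}$$
Its eigenvalues are $\lambda_1<\lambda_2\le\dots$. The eigenfunctions $u_n$ are normalised in $L_2$ and extended by zero, and $u_1\ge0$. The relative gap is
$$\gamma_n=\min\Big\{1,\ \min_{m\ne n}|\lambda_m/\lambda_n-1|\Big\}.$$

The approximation comes from the point interaction problem: find $\Lambda>0$, a function $W$ and constants $C_j$ such that
$$\begin{gathered}\Delta W+\Lambda W=0\ \text{ in }\Omega\setminus\{O_1,\dots,O_N\},\qquad \partial_nW=0\ \text{ on }\partial\Omega,\\ W=C_j(c_j\Phi_j-1)+o(1)\quad\text{as }x\to O_j.\end{gathered} \tag{2}$$
Let $\Lambda_1\le\Lambda_2\le\dots$ be its positive eigenvalues, counted with multiplicity.

Problem (2) is an algebraic system. If $\Lambda$ is not a Neumann eigenvalue of $\Omega$, let $G_\Lambda(x,y)=\Phi(x-y)-H_\Lambda(x,y)$ be the Neumann function of $-\Delta-\Lambda$. Then (2) says that $W=\sum_jC_jc_jG_\Lambda(\cdot,O_j)$ and
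$$C_i\big(1-c_iH_\Lambda(O_i,O_i)\big)+\sum_{j\ne i}C_jc_jG_\Lambda(O_i,O_j)=0,\qquad 1\le i\le N. \tag{3}$$
The system in [2] has the same form, but uses the static Neumann function and has a constant free term. Our estimates concern (3).

Throughout, $\|\cdot\|$ and $\|\cdot\|_D$ are the norms of $L_2(\Omega)$ and $L_2(D)$. Unless stated otherwise, the constants $C$ and those implied by $\lesssim$ depend only on $\Omega$. So does the sufficiently small constant $\eta_0$. Let $0\le\chi_j\le1$ be a cut-off function equal to $1$ on $B(O_j,d/4)$ and to $0$ outside $B(O_j,d/2)$.

**Theorem 1.** *Let $\varepsilon\le\eta_0d$, let $\lambda_n\le d^{-2}$ be simple, and put $\theta=\mu+\lambda_n$. There is a solution $W$ of (2) with $\Lambda=\Lambda_n$ such that*
$$u_n=W+\sum_{j=1}^NC_j\chi_j\,(P_j-c_j\Phi_j)+R_n, \tag{4}$$
*where*
$$\|R_n\|_{L_2(\Omega_N)}\lesssim\frac{\eta^3}{\gamma_n}+\varepsilon^2\lambda_n,\qquad \|R_n\|_{L_\infty(\Omega_N)}\lesssim(1+\lambda_n)^{3/4}\Big(\varepsilon\min\{\theta,\sqrt\theta\}+\frac{\eta^3}{\gamma_n}\Big). \tag{5}$$
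*If $\gamma_n\ge C\eta^3$, then $\Lambda_n$ is simple, so (2) determines $W$ up to normalisation.*

**Theorem 2.** *Let $\varepsilon\le\eta_0d$. For every $n$ with $\lambda_n\le d^{-2}$,*
$$|\lambda_n-\Lambda_n|\lesssim(\varepsilon/d)^3\,\lambda_n .$$

We always have $\lambda_1\lesssim\mu=\eta d^{-2}$, so both theorems apply to $n=1$. In that case $\theta$ may be replaced by $\mu$, and the term $\varepsilon^2\lambda_1$ may be dropped.

If $\varepsilon<c\,d^3$, then $\gamma_1=1$, because $\lambda_2$ is at least the first positive Neumann eigenvalue of $\Omega$. In this range the remainders compare as follows.

| | Theorems 1 and 2 of [2] | Theorems 1 and 2 above |
|---|---|---|
| first eigenvalue | $\varepsilon^2d^{-6}$ | $\varepsilon^4d^{-6}$ |
| eigenfunction in $L_2$ | $\varepsilon^2d^{-6}$ | $\varepsilon^3d^{-3}$ |
| eigenfunction in $L_\infty$ | not estimated | $\varepsilon^2d^{-3}$ |

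For denser clouds $\gamma_1$ can be exponentially small. The next theorem identifies the range in which (4) is valid with no information about the gap. The *inner distance* between two points is the infimum of the lengths of curves joining them in $\Omega$. Let $L$ be the diameter of $\Omega$ for this distance.

**Theorem 3.** *Let $\varepsilon=\tau d^3\log^2(1/d)$, where $\tau>0$ is fixed and $d\to0$. Put*
$$\tau_*=\frac{36\sqrt2}{\pi L^2},\qquad \omega=6\Big(1-\sqrt{\tau/\tau_*}\Big).$$

*(i) If $\tau<\tau_*$, then, uniformly over all $(\varepsilon,d)$-clouds,*
$$\|R_1\|_{L_2(\Omega_N)}\le d^{\,\omega-o(1)},\qquad \|R_1\|_{L_\infty(\Omega_N)}\le d^{\,\min\{\omega,3\}-o(1)}.$$
*The exponent $\omega$ is optimal: there are pairs of $(\varepsilon,d)$-clouds with the same centres and capacities whose first eigenfunctions satisfy $\inf_{\alpha\in\mathbb R}\|u_1-\alpha u_1'\|_{\Omega'}\ge d^{\,\omega+o(1)}$.*

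*(ii) If $\tau>\tau_*$, there are pairs of $(\varepsilon,d)$-clouds with the same centres and capacities for which $\int_\Omega u_1u_1'\,dx\to0$.*

The class of clouds grows with $\varepsilon$. Hence the upper bounds in (i) cover all smaller $\varepsilon$, and (ii) covers all larger $\varepsilon$. In case (ii), no function of the centres and capacities can approximate both eigenfunctions. We do not decide the borderline case $\tau=\tau_*$.

**Theorem 4.** *Let $d$ and $\varepsilon/d$ be sufficiently small.*

*(i) There are two $(\varepsilon,d)$-clouds with the same centres and capacities such that $\lambda_1-\lambda_1'\gtrsim(\varepsilon/d)^3\lambda_1$.*

*(ii) There is an $(\varepsilon,d)$-cloud with $\lambda_1\le1$, $\gamma_1=1$ and $\|R_1\|_{L_\infty(\Omega_N)}\gtrsim\varepsilon\min\{\mu,\sqrt\mu\}$.*

Section 2 describes the model problem for one inclusion. Section 3 transfers (1) to the body without inclusions, and Section 4 treats the algebraic system. Theorems 1 and 2 are proved in Section 5. Section 6 bounds the gap from below, Section 7 proves Theorem 4, and Section 8 completes the proof of Theorem 3. The estimates for the model problem are derived in the Appendix.

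## 2 The model problem in a cell

In this section $d=1$, so that $\varepsilon=\eta$. We omit the index $j$ and put the centre at the origin. Let $0\le\lambda=k^2\le4$. Since $\lambda<\pi^2$, the form
$$E(f,f')=\int_B(\nabla f\cdot\nabla f'-\lambda ff')\,dx,\qquad E[f]=E(f,f),$$
is coercive on $H^1_0(B)$, and $-\Delta-\lambda$ obeys the comparison principle in subdomains of $B$. We use three model fields.

1. **Green's function.** Let $g$ be the Dirichlet Green's function of $-\Delta-\lambda$ in $B$. Then $g(x,0)=\sin k(1-|x|)/(4\pi|x|\sin k)$. Put
$$s=\frac k{\sin k},\qquad t=\Big(\frac1c-\frac{k\cot k}{4\pi}\Big)^{-1}=c\,(1+O(\eta)).$$

2. **The monopole field.** This is $p=t\int g(\cdot,y)\,d\sigma(y)$.

3. **The scattered field.** For $f\in H^1(B)$, let $Sf\in H^1_0(B)$ equal $f$ on $K$ and satisfy $(\Delta+\lambda)Sf=0$ in $B\setminus K$. It minimises $E$ among the functions in $H^1_0(B)$ equal to $f$ on $K$.

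**Lemma 1.** *Let $\eta$ be small, and let $w\in H^1(B)$ solve $(\Delta+\lambda)w=0$. The following hold with absolute constants.*

*(a) We have $0\le p\lesssim P$ in $B$ and $\frac12\le p\le2$ on $K$. Moreover,*
$$p=t\{g(\cdot,0)+\chi\,(P/c-\Phi)\}+O(\eta^3+\lambda\eta^2)\ \text{ in }B,\qquad -\partial_np=\frac{ts}{4\pi}(1+O(\eta^2))\ \text{ on }\partial B.$$

*(b) We have $|Sf|\lesssim\max_K|f|$ and $\|Sf\|_B+\max_{\partial B}|\partial_nSf|\lesssim c\max_K|f|$.*

*(c) We have $Sw=w(0)p+S\phi$, where*
$$\max_K|\phi|\lesssim\eta\max_{|x|\le\eta}|\nabla w|+(\eta^3+\lambda\eta^2)|w(0)|,\qquad \|S\phi\|_B\lesssim\eta^{5/2}\big(\|\nabla w\|_B+\eta|w(0)|\big).$$

*(d) We have*
$$E[Sw]=t\,w(0)^2+2t\,w(0)\int(w-w(0))\,d\sigma+O\Big(c\eta^2\|\nabla w\|_B^2+c^2(\lambda\eta+\eta^3)w(0)^2\Big).$$

For general $d$ we take $0\le\lambda=k^2\le4d^{-2}$. The corresponding objects in $B_j$ are denoted by $E_j,g_j,p_j,S_j$, with functions extended by zero. Now
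$$s=\frac{kd}{\sin kd},\qquad t_j=\Big(\frac1{c_j}-\frac{k\cot kd}{4\pi}\Big)^{-1}.$$
Lemma 1 applies after rescaling, with $\lambda d^2$ and $c_j/d\le4\pi\eta$ in place of $\lambda$ and $c$.

## 3 The asymptotic algorithm

We replace each inclusion by a boundary form on the sphere $\partial B_j$. Let $m_j$ be the normalised surface measure on this sphere, and let $m_jv$ be the mean of $v$ over it.

Given $v\in H^1(\Omega)$, let $w_j$ solve $(\Delta+\lambda)w_j=0$ in $B_j$ with $w_j=v$ on $\partial B_j$. Then $w_j(O_j)=s\,m_jv$. The trace inequality and the coercivity of $E_j$ give
$$d^3(m_jv)^2\lesssim\|v\|_{B_j}^2+d^2\|\nabla v\|^2_{B_j},\qquad \|\nabla w_j\|_{B_j}^2\lesssim\|\nabla v\|^2_{B_j}+\lambda\|v\|^2_{B_j}. \tag{6}$$

Define two closed non-negative forms on $H^1(\Omega)$:
$$\mathfrak a_\lambda[v]=\|\nabla v\|^2+\sum_js^2t_j(m_jv)^2,\qquad \mathfrak b_\lambda[v]=\|\nabla v\|^2+\sum_jE_j[S_jw_j].$$
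Let $\mathcal A_\lambda$ and $\mathcal B_\lambda$ be the associated operators in $L_2(\Omega)$, with eigenvalues $\alpha_n(\lambda)$ and $\beta_n(\lambda)$ in increasing order. Let $\mathcal L$ be the operator of problem (1). Its form domain $\mathcal V$ consists of the functions in $H^1(\Omega)$ that vanish on the inclusions.

**Lemma 2.** *Let $0<\lambda\le4d^{-2}$. The numbers $\lambda_n-\lambda$ and $\beta_n(\lambda)-\lambda$ have the same sign and vanish together. The map $Jv=v-\sum_jS_jv$ takes $\ker(\mathcal B_\lambda-\lambda)$ bijectively onto $\ker(\mathcal L-\lambda)$.*

*Proof.* Let $X$ consist of the $v\in H^1(\Omega)$ with $(\Delta+\lambda)v=0$ in every $B_j$. The decompositions
$$H^1(\Omega)=X\oplus\bigoplus_jH^1_0(B_j),\qquad \mathcal V=JX\oplus\bigoplus_jH^1_0(B_j\setminus K_j)$$
are orthogonal for the forms $\mathfrak b_\lambda[v]-\lambda\|v\|^2$ and $\|\nabla u\|^2-\lambda\|u\|^2$, respectively. Both forms are positive definite on the second summands. For $v\in X$ we have $E_j(v,S_jv)=0$, and so
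$$\|\nabla Jv\|^2-\lambda\|Jv\|^2=\mathfrak b_\lambda[v]-\lambda\|v\|^2. \tag{7}$$
Hence the two forms have the same negative index, and $J$ identifies their kernels. $\square$

For $v\in X$, Lemma 1(b) with an interior estimate gives the first inequality below. The second follows from the comparison principle in $B_j$:
$$\|Jv-v\|\lesssim\eta\|v\|,\qquad \|v\|_\infty\lesssim\|Jv\|_\infty. \tag{8}$$

**An auxiliary function.** Let $\Theta=J1\in\mathcal V$, formed with $\lambda=0$, so that $0\le\Theta\le1$. The comparison principle gives $S_j1\ge p_j/2$. By Lemma 1(a),
$$\mathcal L\Theta\ge\tfrac14\sum_jc_jm_j \tag{9}$$
in the weak sense. Using $\Theta$ as a trial function, with Lemma 1(d) and (8), we also obtain
$$\lambda_1\le\frac{1+C\eta}{|\Omega|}\sum_jc_j\lesssim\mu. \tag{10}$$

## 4 Solvability of the algebraic system

**Lemma 3.** *Let $0<\lambda\le4d^{-2}$. The solutions of (2) with $\Lambda=\lambda$ correspond bijectively to $v\in\ker(\mathcal A_\lambda-\lambda)$, through*
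$$W=v-\sum_jt_jv(O_j)\,g_j(\cdot,O_j),\qquad C_jc_j=-t_jv(O_j). \tag{11}$$

*Proof.* The equation $\mathcal A_\lambda v=\lambda v$ means that
$$(-\Delta-\lambda)v=-\sum_js\,t_jv(O_j)\,m_j,$$
with the Neumann condition. Further, $(-\Delta-\lambda)g_j(\cdot,O_j)=\delta_{O_j}-s\,m_j$, and near $O_j$ we have $g_j(\cdot,O_j)=\Phi_j+t_j^{-1}-c_j^{-1}+o(1)$. Thus (11) solves (2).

Conversely, given $W$, put $v=W-\sum_jC_jc_jg_j(\cdot,O_j)$. Its singularities are removable and $v(O_j)=-C_jc_j/t_j$. The same identities give $\mathcal A_\lambda v=\lambda v$. $\square$

**Lemma 4.** *If $\alpha_n\le4d^{-2}$ at some point of $I=[0,4d^{-2}]$, then $\alpha_n$ has Lipschitz constant at most $\frac12$ on $I$. The equation $\alpha_n(\Lambda)=\Lambda$ has at most one root in $I$, and this root is $\Lambda_n$. If $0<\lambda\le2d^{-2}$ and $\alpha_n(\lambda)\le\frac32\lambda$, the root exists and*
$$|\Lambda_n-\lambda|\le2|\alpha_n(\lambda)-\lambda|.$$

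*Proof.* We have $|\partial_\lambda(s^2t_j)|\lesssim c_jd^2\lesssim\eta d^3$. By (6),
$$|\mathfrak a_{\lambda'}[v]-\mathfrak a_\lambda[v]|\lesssim\eta|\lambda'-\lambda|\big(\|v\|^2+d^2\mathfrak a_\lambda[v]\big). \tag{12}$$
The min–max principle gives $|\alpha_n(\lambda')-\alpha_n(\lambda)|\lesssim\eta|\lambda'-\lambda|(1+d^2\alpha_n(\lambda))$. For small $\eta$ this yields first $\alpha_n\le5d^{-2}$ on $I$, and then the Lipschitz bound.

Thus $\alpha_n(\Lambda)-\Lambda$ decreases at rate at least $\frac12$, and it is positive at $\Lambda=0$. The roots are therefore unique and ordered by $n$. By Lemma 3 they are the positive eigenvalues of (2) in $I$, with the correct multiplicities. The last assertion follows from the rate of decrease. $\square$

## 5 Remainder estimates

### Comparison of the two forms

Estimated cell by cell, the forms $\mathfrak a_\lambda$ and $\mathfrak b_\lambda$ agree only to relative order $\eta^{5/2}$. The order $\eta^3$ comes from elliptic regularity in the whole of $\Omega$.

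Let $\zeta_j=(d^2-|x-O_j|^2)_+/(8\pi d^3)$, so that $-\Delta\zeta_j=|B_j|^{-1}\mathbf 1_{B_j}-m_j$. If $v$ is in the domain of $\mathcal A_\lambda$, then $v^\flat=v-\sum_js^2t_j(m_jv)\zeta_j$ satisfies
$$-\Delta v^\flat=\mathcal A_\lambda v-\sum_js^2t_j(m_jv)|B_j|^{-1}\mathbf 1_{B_j}\ \text{ in }\Omega,\qquad \partial_nv^\flat=0\ \text{ on }\partial\Omega. \tag{13}$$

**Lemma 5.** *Let $0<\lambda\le4d^{-2}$, $\mathfrak e=\mathfrak b_\lambda-\mathfrak a_\lambda$ and $\|v\|_*^2=\mathfrak a_\lambda[v]+\lambda\|v\|^2$. Then*
$$|\mathfrak e[v]|\lesssim\eta^{5/2}\|v\|_*^2,\qquad \big\|(\mathcal A_\lambda+\lambda)^{-1}-(\mathcal B_\lambda+\lambda)^{-1}\big\|\lesssim\eta^3/\lambda .$$

*Proof.* Put
$$Y^2=d^{-3}\sum_jc_j^2(m_jv)^2,\qquad Z^2=\sum_j\|\nabla^2w_j\|^2_{B(O_j,d/2)}.$$
After rescaling, the remainder in Lemma 1(d) is at most $C\eta^3\{\|\nabla w_j\|_{B_j}^2+(\lambda d^3+c_j)(m_jv)^2\}$. Since $O_j$ is the centre of mass of $\sigma_j$, Taylor's formula and an interior estimate give
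$$\Big|\int(w_j-w_j(O_j))\,d\sigma_j\Big|\lesssim\varepsilon^2d^{-3/2}\|\nabla^2w_j\|_{B(O_j,d/2)}.$$
Summing and using (6), we find
$$|\mathfrak e[v]|\lesssim\eta^3\|v\|_*^2+\varepsilon^2YZ,\qquad Y^2\lesssim\min\{\mu,\mu^2/\lambda\}\,\|v\|_*^2. \tag{14}$$
Interior estimates give $Z\lesssim d^{-1}\|v\|_*$. As $\varepsilon^2\sqrt\mu/d=\eta^{5/2}$, the first assertion follows.

Now let $v=(\mathcal A_\lambda+\lambda)^{-1}f$ with $\|f\|=1$. Then $\|v\|_*^2\le1/\lambda$ and $\lambda\|v\|\le1$. By (13) and $H^2$ regularity for the Neumann problem, $\|\nabla^2v^\flat\|\lesssim1+Y$. Since $|\nabla^2\zeta_j|\lesssim d^{-3}$ in $B_j$,
$$\sum_j\|\nabla^2v\|^2_{B_j}\lesssim(1+Y)^2.$$
The function $w_j-v\in H^1_0(B_j)$ satisfies $(\Delta+\lambda)(w_j-v)=f-2\lambda v$. Hence $\|\nabla^2(w_j-v)\|_{B_j}\lesssim\|f-2\lambda v\|_{B_j}$, and so $Z\lesssim1+Y$. By (14), both $Y$ and $Y^2$ are $O(\mu/\lambda)$. Since $\varepsilon^2\mu=\eta^3$, we obtain $|\mathfrak e[v]|\lesssim\eta^3/\lambda$.

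Let $v'=(\mathcal B_\lambda+\lambda)^{-1}f$. Subtracting the two equations and using the first assertion gives $\|v'-v\|_*\lesssim\eta^{5/2}\|v\|_*$. Therefore
$$\langle f,v-v'\rangle=\mathfrak e(v',v)=\mathfrak e[v]+O(\eta^5/\lambda)=O(\eta^3/\lambda).$$
The difference of the resolvents is self-adjoint, so this bounds its norm. $\square$

### Proof of Theorem 2

Put $\lambda=\lambda_n$. Lemma 2 gives $\beta_n(\lambda)=\lambda$. By Lemma 5 and the min–max principle,
$$\Big|\frac1{\alpha_n(\lambda)+\lambda}-\frac1{2\lambda}\Big|\lesssim\frac{\eta^3}\lambda.$$
Hence $|\alpha_n(\lambda)-\lambda|\lesssim\eta^3\lambda$, and Lemma 4 completes the proof. $\square$

### Proof of Theorem 1

We omit the index $n$ and put $b=1+\lambda$. The operator $(\mathcal L+b)^{-1}$ is positivity preserving and is dominated by the Neumann resolvent in $\Omega$. With $H^2$ regularity and the inequality $\|f\|_\infty\lesssim\|f\|^{1/4}\|f\|_{H^2}^{3/4}$, this gives
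$$\|(\mathcal L+b)^{-1}\|_{L_\infty\to L_\infty}\le b^{-1},\qquad \|(\mathcal L+b)^{-1}\|_{L_2\to L_\infty}\lesssim b^{-1/4},\qquad \|u\|_\infty\lesssim b^{3/4}. \tag{15}$$
If $\gamma\lesssim\eta^3$, then (5) holds with $W=0$. We may therefore assume that $\gamma/\eta^3$ exceeds a large constant.

***The function $W$.*** We claim that $|\alpha_m(\Lambda)-\lambda|\ge\gamma\lambda/4$ for $m\ne n$. For $m<n$, Lemma 4 and Theorem 2 give
$$\alpha_m(\Lambda)\le\tfrac12(\Lambda+\Lambda_m)\le(1-\gamma/2+C\eta^3)\lambda.$$
For $m>n$, put $\lambda^+=(1+\gamma)\lambda\le\lambda_m$. Lemmas 2 and 5 give $\alpha_m(\lambda^+)\ge(1-C\eta^3)\lambda^+$. By Lemma 4, either $\alpha_m(\Lambda)>4d^{-2}$ or $\alpha_m(\Lambda)\ge(1+\gamma/2-C\eta^3)\lambda$. The claim follows, and in particular $\Lambda$ is simple.

Write $u=Jv$ as in Lemma 2. By (12), the resolvents $(\mathcal A_\Lambda+\lambda)^{-1}$ and $(\mathcal A_\lambda+\lambda)^{-1}$ differ by $O(\eta^4/\lambda)$. Hence Lemma 5 gives
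$$\big\|(\mathcal A_\Lambda+\lambda)^{-1}v-v/(2\lambda)\big\|\lesssim\eta^3/\lambda.$$
Let $\tilde v$ be the orthogonal projection of $v$ onto $\ker(\mathcal A_\Lambda-\Lambda)$. The claim and the spectral theorem give $\|v-\tilde v\|\lesssim\eta^3/\gamma$.

Define $W$ from $\tilde v$ by (11), and let $U=u-R_n$ be the approximation in (4). A tilde will mark objects formed with $\Lambda$ in place of $\lambda$. Put $\hat u=\tilde v-\sum_j\tilde S_j\tilde v\in\mathcal V$.

***The $L_2$ estimate.*** In $B_j$ we have $(\Delta+\lambda)(v-\tilde v)=(\Lambda-\lambda)\tilde v$, where $d^2|\Lambda-\lambda|\lesssim\eta^3$. An interior estimate and Lemma 1(b) give
$$\|S_j(v-\tilde v)\|\lesssim\|v-\tilde v\|_{B_j}+\eta^3\|\tilde v\|_{B_j}.$$
The function $(S_j-\tilde S_j)\tilde v$ lies in $H^1_0(B_j\setminus K_j)$, and $\Delta+\lambda$ maps it to $(\Lambda-\lambda)\tilde S_j\tilde v$. Its norm is therefore $O(\eta^3\|\tilde v\|_{B_j})$. Thus
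$$\|u-\hat u\|\lesssim\eta^3/\gamma. \tag{16}$$

Outside the balls $B_j$ we have $\hat u=U$. In $B_j$, Lemma 1(a),(c) give
$$\hat u-U=-\tilde S_j\phi_j+O\big(\varepsilon^2\theta|\tilde v(O_j)|\big). \tag{17}$$
Since $\|\nabla\tilde v\|^2\lesssim\lambda$ and $\sum_jd^3\tilde v(O_j)^2\lesssim1$, it follows that
$$\|\hat u-U\|\lesssim\eta^{5/2}(d\sqrt\lambda+\eta)+\varepsilon^2\theta\lesssim\varepsilon^2\theta=\eta^3+\varepsilon^2\lambda.$$
With (16), this proves the first estimate in (5).

***A gradient bound.*** Put $M=\|\tilde v\|_\infty$, which is finite by (13), and $\Xi=\varepsilon\min\{\theta,\sqrt\theta\}$. Then
$$\eta^2+\varepsilon^2\theta\lesssim\Xi\lesssim\eta.$$
For a function $f$ with $\partial_nf=0$ on $\partial\Omega$, the global and rescaled local $W^{2,q}$ estimates give
$$\|\nabla f\|_\infty\lesssim\|\Delta f\|_\infty,\qquad \|\nabla f\|_\infty\lesssim r^{-1}\|f\|_\infty+r\|\Delta f\|_\infty\quad(0<r\le1).$$
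By (13), $|\tilde v^\flat|\lesssim M$ and $|\Delta\tilde v^\flat|\lesssim\theta M$. We apply the first estimate if $\theta\le1$, and the second with $r=\theta^{-1/2}$ otherwise. Also $\varepsilon|\nabla(\tilde v-\tilde v^\flat)|\lesssim\eta^2M$. Hence $\varepsilon\|\nabla\tilde v\|_\infty\lesssim\Xi M$. Lemma 1(b),(c) and (17) now give
$$\max_{K_j}|\phi_j|\lesssim\Xi M,\qquad \|\hat u-U\|_\infty\lesssim\Xi M. \tag{18}$$

***The uniform estimate.*** The discrepancy $F=(\mathcal L-\Lambda)\hat u$ is a measure on the spheres $\partial B_j$, with density
$$-\partial_n\tilde S_j\tilde v-\frac{\tilde s\,\tilde t_j\tilde v(O_j)}{4\pi d^2}.$$
By Lemma 1(a)–(c) and (18), $|F|\lesssim\Xi M\sum_jc_jm_j$. Comparison with $\Theta$, using (9), shows that $z_1=\mathcal L^{-1}F$ satisfies $|z_1|\lesssim\Xi M$.

The difference $z=u-\hat u$ satisfies
$$z+z_1=(\mathcal L+b)^{-1}\big[(\Lambda+b)z+(\lambda-\Lambda)u+bz_1\big].$$
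By (15) and (16),
$$\|z\|_\infty\lesssim\Xi M+b^{3/4}\eta^3/\gamma. \tag{19}$$
Finally, (8) gives $M\lesssim\|u\|_\infty+\|z\|_\infty\lesssim b^{3/4}+\eta M$, so that $M\lesssim b^{3/4}$. The second estimate in (5) follows from (18) and (19). $\square$

## 6 A lower bound for the spectral gap

Hales's theorem [15] states that no packing of congruent balls in $\mathbb R^3$ has density greater than $\pi/\sqrt{18}$. If a cube of side $l$ contains some of the centres, their balls $B_j$ lie in a cube of side $l+2d$. Repeating this cube periodically, we see that the number of these centres is at most $(l+2d)^3/(4\sqrt2\,d^3)$. Covering a ball of radius $h$ by cubes of side $\sqrt{hd}$ gives
$$\frac{4\pi\varepsilon\,\#\{j:O_j\in B(x,h)\}}{|B(x,h)|}\le(1+o(1))\,\kappa^2\quad\text{as }h/d\to\infty,\qquad \kappa^2:=\frac{\pi\varepsilon}{\sqrt2\,d^3}. \tag{20}$$

We shall also use the standard inequality
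$$\int_{\operatorname{dist}(x,\partial\Omega)<\rho}\phi^2\,dx\lesssim\rho\,\|\phi\|\big(\|\phi\|+\|\nabla\phi\|\big),\qquad \phi\in H^1(\Omega). \tag{21}$$

**Lemma 6.** *As $\kappa\to\infty$, we have $\gamma_1\ge e^{-(L+o(1))\kappa}$, uniformly over all $(\varepsilon,d)$-clouds with $d\le\kappa^{-4}$.*

*Proof.* Fix $\delta>0$, on which constants may depend. Put $\kappa'=(1+\delta)\kappa$, $\rho=\kappa^{-2}$ and $h=\kappa^{-3}$. We first bound Green's function $G$ of $\mathcal L$ from below.

***Near the diagonal.*** Let $y\in\Omega'$ and $B(y,2\rho)\subset\Omega$. The function
$$\Phi(x-y)-\frac1{8\pi\rho}-\sum_{|O_j-y|<3\rho}\frac{2\varepsilon\,\Phi(O_j-y)}{|x-O_j|}$$
is non-positive on the boundary of $B(y,2\rho)\setminus\bigcup_j\overline B(O_j,\varepsilon)$. By the maximum principle it is a lower bound for $G(x,y)$ in this set. For $x\in\Omega'\cap B(y,\rho)$, the sum is $O(\mu\rho)=O(1)$ by Cauchy's inequality. Thus, for large $\kappa$,
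$$G(\cdot,y)\ge1\quad\text{on }\Omega'\cap B(y,\rho). \tag{22}$$

***Propagation.*** Suppose that $B(z,R)\subset\Omega$, $R\ge2\rho$, and $G(\cdot,y)\ge m$ on $\Omega'\cap B(z,\rho)$. We claim that
$$G(x,y)\ge m\,\kappa^{-4}e^{-\kappa'|x-z|}\qquad\text{for }x\in\Omega',\ |x-z|\le R-\rho. \tag{23}$$

Let $Y=4\pi\varepsilon(\Phi-\Phi*\iota)$, where $\iota$ is the indicator of $B(0,h)$ divided by its volume. Then $0\le Y\le\varepsilon/|x|$, and $Y=0$ for $|x|\ge h$. Also $Y=1-o(1)$ for $|x|=\varepsilon$, and $\Delta Y=4\pi\varepsilon\iota$ away from the origin. Put
$$F(x)=\frac{e^{-\kappa'|x-z|}}{|x-z|},\qquad \psi=F-(1+\delta)\sum_{|O_j-z|\ge\rho/4}F(O_j)\,Y(\cdot-O_j).$$
Let $\mathcal R$ be obtained from $B(z,R)$ by removing $\overline B(z,\rho/2)$, the balls $\overline B(O_j,d/2)$ which meet $\overline B(z,\rho/2)$, and all the balls $\overline B(O_j,\varepsilon)$.

If $x\in\overline{\mathcal R}$ and $|x-O_j|\le h$, then $F(O_j)=(1+o(1))F(x)$. Hence $\psi\le0$ on the spheres $|x-O_j|=\varepsilon$ bounding $\mathcal R$. By (20),
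$$\Delta\psi\ge\big[(1+\delta)^2-(1+\delta)(1+o(1))\big]\kappa^2F\ge0\quad\text{in }\mathcal R.$$
The rest of $\partial\mathcal R$ lies either on $\partial B(z,R)$ or in $\Omega'\cap B(z,\rho)$, and $\psi\le F\le2/\rho$ in $\overline{\mathcal R}$. Since $G(\cdot,y)$ is non-negative and superharmonic,
$$G(\cdot,y)\ge\tfrac12m\rho\,\big(\psi-e^{-\kappa'R}/R\big)\quad\text{in }\mathcal R.$$
On $\Omega'$ we have $\sum_jY(\cdot-O_j)\lesssim\mu h^2\lesssim\kappa^{-4}$. For $x\in\Omega'\cap\mathcal R$ with $|x-z|\le R-\rho$, the last bracket is therefore at least
$$(1-C\kappa^{-4}-e^{-\kappa\rho})F(x)\ge F(x)/(4\kappa).$$
This proves (23) in $\mathcal R$. The remaining points lie in $B(z,\rho)$, where (23) is trivial.

***A chain of balls.*** Fix $r\le\delta$ such that $\Omega$ satisfies the interior ball condition with radius $r$. By compactness there is $R>0$ with the following property. Any two points at distance at least $r/2$ from $\partial\Omega$ are joined by a curve of length at most $L+\delta$ which stays at distance at least $R$ from $\partial\Omega$.

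Divide such a curve into a bounded number of arcs of length at most $R/2$. Starting from (22) and applying (23) along the arcs, we obtain $G(x,y)\ge\kappa^{-C}e^{-\kappa'(L+\delta)}$ for all such points $x,y\in\Omega'$.

A point whose distance from $\partial\Omega$ is between $\rho$ and $r/2$ lies in some $\overline B(z,r-\rho)$ with $B(z,r)\subset\Omega$. Apply (23) once more in $x$ and then, by the symmetry of $G$, in $y$. This gives
$$G(x,y)\ge\xi:=\kappa^{-C}e^{-\kappa'(L+3\delta)}\quad\text{for }x,y\in\Omega'':=\{x\in\Omega':\operatorname{dist}(x,\partial\Omega)\ge\rho\}.$$

***The gap.*** We may assume $\lambda_2\le2\lambda_1$, and then $1\lesssim\lambda_1\lesssim\kappa^2$. Choose $\phi$ in the span of $u_1,u_2$ with $\|\phi\|=1$ and $\int_{\Omega''}\phi\,dx=0$. Then
$$\frac1{\lambda_1}\ge\langle|\phi|,\mathcal L^{-1}|\phi|\rangle=\langle\phi,\mathcal L^{-1}\phi\rangle+4\langle\phi_+,\mathcal L^{-1}\phi_-\rangle\ge\frac1{\lambda_2}+\xi\Big(\int_{\Omega''}|\phi|\,dx\Big)^2.$$
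The inequality $\|\phi\|_{B_j}\lesssim\|\phi\|_{B_j\cap\Omega'}+d\|\nabla\phi\|_{B_j}$ and (21) show that $\|\phi\|_{\Omega''}\gtrsim1$. By (15), $\|\phi\|_\infty\lesssim\kappa^{3/2}$. Hence $\gamma_1\gtrsim\kappa^{-3}\xi$. Since $\delta$ is arbitrary, the lemma follows. $\square$

## 7 Optimality of the remainders

### Two inclusions with the same capacity

Take six balls of small radius $r$ centred at $\pm\frac34e_i$. Join them to the origin by thin rods and smooth the result, keeping the symmetries of the cube. This gives an inclusion $K_*\subset B(0,1)$ with centre $0$ and capacity $4\pi a_*$, where $r\le a_*\lesssim r$.

Segments have zero capacity, so we can arrange that $\operatorname{cap}(K_*\cap\overline B(0,\frac12))\le2\pi r$. The equilibrium charge carried by a compact subset is at most the capacity of that subset. Hence $\sigma_*(\overline B(0,\frac12))\le\frac12$, and
$$M_2:=\int|y|^2\,d\sigma_*\ge\tfrac18.$$
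We call $O_j+(a/a_*)K_*$ a *star*. It has the same centre and capacity as the ball $\overline B(O_j,a)$.

**Lemma 7.** *One can fix $K_*$ and absolute constants $A_1,A_2>0$ so that the following holds. Let $\lambda$ and $u=Jv$ be the first eigenpair of an $(\varepsilon,d)$-cloud with $\varepsilon\le\eta_0d$. Suppose that the inclusions $K_j$, $j\in\mathcal J$, are balls of radius $a\le a_*\varepsilon$, that $a^2d^{-4}\le A_1\lambda$, and that*
$$\Sigma:=\sum_{j\in\mathcal J}\big(A_1\lambda\|v\|_{B_j}^2-A_2\|\nabla v\|_{B_j}^2\big)>0.$$
*Then replacing these balls by stars lowers the first eigenvalue by at least $(a/d)^3\Sigma$.*

*Proof.* Rescale to $d=1$. Apply Lemma 1(d) to both shapes, with $\eta'=a/a_*$ in place of $\eta$ and $c=4\pi a_*\eta'$. By cubic symmetry, for the star,
$$\int(w-w(0))\,d\sigma=-\tfrac16\lambda M_2\eta'^2w(0)+O(\eta'^3\|\nabla w\|_B).$$
The same formula holds for the ball with $a_*^2$ in place of $M_2$. The replacement therefore changes $E[Sw]$ by at most
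$$c\eta'^2\Big\{\Big(-\frac{t}{3c}(M_2-a_*^2)+Ca_*\Big)\lambda w(0)^2+C\eta'^2w(0)^2+C\|\nabla w\|_B^2\Big\}.$$
Here $C$ does not depend on $K_*$. Fix $a_*$ so small that the coefficient of $\lambda w(0)^2$ is below $-1/50$. If $A_1$ is small, the hypothesis on $a$ allows us to absorb the term $C\eta'^2w(0)^2$.

Now use $\|w\|_B^2\lesssim w(0)^2+\|\nabla w\|_B^2$ and return to the original scale. For suitable $A_1,A_2$, the value of $\mathfrak b_\lambda[v]$ decreases by at least $2(a/d)^3\Sigma$. Let $J'$ be the map of Lemma 2 for the new cloud. By (7) and (8),
$$\|\nabla J'v\|^2-\lambda\|J'v\|^2\le-2(a/d)^3\Sigma,\qquad \|J'v\|^2\le2.$$
Rayleigh's principle completes the proof. $\square$

We shall use the face-centred cubic lattice with minimal distance $2d$. Its Voronoi cells $T_j\supset B_j$ are convex, with diameter less than $3d$ and volume $|T|=4\sqrt2\,d^3$. Poincaré's inequality gives
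$$\|\phi\|_{T_j}^2\le(1+\sqrt\eta)\,|T|\,(m_j\phi)^2+C\eta^{-1/2}d^2\|\nabla\phi\|_{T_j}^2. \tag{24}$$

### Proof of Theorem 4

(i) Put a ball of radius $a=a_*\varepsilon$ at each lattice point with $T_j\subset\Omega$. Let $\lambda$ and $Jv$ be the first eigenpair, and let $V=4\pi a/|T|\asymp\mu$. Here $o(1)$ refers to $d+\eta\to0$.

By (10), $\lambda\le(1+o(1))V$, so $d^2\|\nabla v\|^2\lesssim\eta\|v\|^2$. Then (21) and (24) give $\sum_j|T|(m_jv)^2\ge(1-o(1))\|v\|^2$. Using Lemma 5, we obtain
$$\|\nabla v\|^2+(1-o(1))V\|v\|^2\le\mathfrak a_\lambda[v]\le(1+o(1))\lambda\|v\|^2.$$
Thus $\lambda=(1+o(1))V$ and $\|\nabla v\|^2=o(\lambda)$. Moreover, $\sum_j\|v\|^2_{B_j}\gtrsim1$ by (6), and $a^2d^{-4}\le\eta\mu=o(\lambda)$. Lemma 7 applies to the set of all inclusions, with $\Sigma\gtrsim\lambda$.

(ii) Let $\delta$ be a small constant and $R=\delta\min\{1,\mu^{-1/2}\}$. For small $d$ and $\eta$ we have $R\ge10d$. Fill a cube of side $R$, about a fixed point of $\Omega$, with a cubic array of balls of radius $\varepsilon$ and spacing $2d$. By (10), $\lambda_1\lesssim\mu R^3\le\delta^3$, so $\lambda_1\le1$ and $\gamma_1=1$.

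Let $\tilde v$ be as in the proof of Theorem 1, let $\bar v$ be its mean, and let $\mathcal G$ be the static Neumann function of $\Omega$. Then
$$\tilde v=\bar v+\Lambda_1\mathcal G\tilde v-\sum_jq_j\,\mathcal Gm_j,\qquad q_j=\tilde s^2\tilde t_j\,m_j\tilde v.$$
Hence $\|\tilde v-\bar v\|_\infty\lesssim\mu R^2\|\tilde v\|_\infty\le\delta^2\|\tilde v\|_\infty$. It follows that $\tilde v\asymp1$ and $q_j\asymp\varepsilon$.

Let $O_1$ be a corner of the array and $e$ the unit outward diagonal direction there. For $x\in K_1$,
$$e\cdot\nabla\tilde v(x)=\sum_{j\ne1}q_j\frac{e\cdot(x-O_j)}{4\pi|x-O_j|^3}+O(\mu R^3)\gtrsim\mu R.$$
On $\partial K_1$ we have $R_1=-W=-\tilde v+\text{const}$. The oscillation of $R_1$ there is therefore at least a constant multiple of $\varepsilon\mu R=\delta\varepsilon\min\{\mu,\sqrt\mu\}$. $\square$

## 8 The range of validity for the first eigenfunction

In this section $\varepsilon=\tau d^3\log^2(1/d)$ and $d\to0$, so that
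$$L\kappa=6\sqrt{\tau/\tau_*}\,\log(1/d). \tag{25}$$
For $D\subset\Omega$, let $\nu(D)$ be the infimum of $\|\nabla\phi\|^2/\|\phi\|^2$ over the $\phi\in H^1(\Omega)$ that vanish outside $D$.

**Lemma 8.** *Let $D_1$ be a ball with closure in $\Omega$, and let $D_2\subset\Omega$ be a smooth domain at inner distance $\ell>0$ from $D_1$. Assume $\nu(D_1)<\nu(D_2)$. Fix $\ell'\in(0,\ell)$ and $\vartheta\in(0,\frac12]$. For small $d$ there are two $(\varepsilon,d)$-clouds in $\Omega\setminus D_2$, with the same centres and capacities, whose first eigenfunctions satisfy*
$$\inf_\alpha\|u-\alpha u'\|_{\Omega'}\gtrsim\min\{1,d^6e^{\ell'\kappa}\},\qquad \int_\Omega uu'\,dx\le\sqrt\vartheta+Cd^{-6}e^{-\ell'\kappa}+o(1).$$
*The constants here and in the proof may depend on all the fixed data.*

*Proof.* ***Balancing two wells.*** Use the lattice points with $T_j\subset\Omega\setminus D_2$. Place at $O_j$ a ball of radius $a_j=bd^3$ if $O_j\in D_1$, and of radius $a_j=\varepsilon$ otherwise. The parameter $b$ ranges over a fixed interval $[b_0,b_1]$, chosen below. The first eigenpair satisfies $\lambda\le\nu(D_2)$, and $\|u\|_\infty\lesssim1$ by (15).

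If $\phi$ vanishes on $K_j$, spherical averaging gives $\|\nabla\phi\|_{B_j}^2\ge4\pi a_j(m_j\phi)^2$. Hence, by (24),
$$\frac{4\pi a_j}{|T|}\|\phi\|_{T_j}^2\le(1+C\sqrt\eta)\|\nabla\phi\|_{T_j}^2. \tag{26}$$
For $a_j=\varepsilon$ the coefficient on the left is $\kappa^2$. These cells cover $\Omega\setminus(D_1\cup D_2)$ up to a set of measure $O(d)$, so $u\to0$ in $L_2$ outside $D_1\cup D_2$. Every weak $H^1$ limit $u_*$ therefore satisfies, along the corresponding sequence,
$$\nu(D_1)\|u_*\|_{D_1}^2+\nu(D_2)\|u_*\|_{D_2}^2\le\liminf\lambda,\qquad \|u_*\|^2_{D_1}+\|u_*\|_{D_2}^2=1. \tag{27}$$
In particular $\lambda\gtrsim1$.

For $b=b_1$, (26) gives $\|u\|_{D_1}^2\le C/b_1+o(1)$. For $b=b_0$, trial functions $\Theta\varphi$ with $\varphi\in C_0^\infty(D_1)$ give $\limsup\lambda\le\nu(D_1)+C\sqrt{b_0}$. Then (27) gives $\|u\|_{D_2}^2\le C\sqrt{b_0}+o(1)$. These constants do not depend on $b_0$ or $b_1$.

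Fix $b_0$ small and $b_1$ large. The first eigenvalue is simple, so $u$ depends continuously on $b$. We can thus choose $b=b(d)$ with $\|u\|_{D_1}^2=\vartheta$. This is the first cloud.

***Changing shapes in one well.*** Write $u=Jv$. We show that, for small $d$, some family of balls $B_j\subset D_1$ has $\Sigma\gtrsim1$ in Lemma 7. It suffices to prove this along a subsequence of an arbitrary sequence $d\to0$.

By (8), $v$ is bounded in $L_\infty$ as well as in $H^1$, and $v-u\to0$ in $L_2$. Pass to a subsequence along which $v\to u_*$ weakly in $H^1$ and strongly in $L_2$. The restriction of $u_*$ to $D_1$ is a non-zero element of $H^1_0(D_1)$.

The measure $(-\Delta-\lambda)v$ has density $\partial_nS_jv$ on $\partial B_j$. By Lemma 1(b), it is bounded by $C\sum_jd^3m_j$ on compact subsets of $D_1$. For $\psi\in H^1$ supported in such a subset, the trace inequality gives
$$\Big|\int\nabla v\cdot\nabla\psi\,dx\Big|\lesssim\|\psi\|_{L_1}+d\|\nabla\psi\|_{L_1}.$$
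Taking $\psi=\varphi^2(v-u_*)$ with $\varphi\in C_0^\infty(D_1)$ shows that $v\to u_*$ strongly in $H^1_{\rm loc}(D_1)$. Taking $\psi$ fixed shows that $\Delta u_*\in L_\infty(D_1)$, so $u_*\in C^1(\overline{D_1})$.

Thus $|u_*|$ attains a positive maximum inside $D_1$, at which $\nabla u_*=0$. On a small ball $D$ about this point, the ratio $\|\nabla u_*\|_D/\|u_*\|_D$ is as small as we wish. For $\mathcal J=\{j:B_j\subset D\}$,
$$\sum_{\mathcal J}\|v\|_{B_j}^2\to\frac{\pi}{\sqrt{18}}\|u_*\|_D^2,\qquad \limsup\sum_{\mathcal J}\|\nabla v\|_{B_j}^2\le\|\nabla u_*\|_D^2.$$
Hence $\Sigma\gtrsim1$.

The other hypotheses of Lemma 7 hold because $a=bd^3=o(\varepsilon)$ and $a^2d^{-4}\to0$. We obtain a second cloud, which differs from the first only in cells $B_j\subset D_1$. Its first eigenpair $\lambda',u'$ satisfies
$$\epsilon_\lambda:=\lambda-\lambda'\gtrsim d^6. \tag{28}$$

***Decay in the barrier.*** Choose $\delta\in(0,1)$ with $(1-\delta)(\ell-6\delta)>\ell'$. Let $\varrho(x)$ be the inner distance from $x$ to $D_1\cup D_2$, and put
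$$\Psi=\min\{1,(\varrho-\delta)_+/\delta\}\,e^{(1-\delta)\kappa(\varrho-2\delta)}.$$
Then $|\nabla\Psi|\le(1-\delta)\kappa\Psi$ where $\varrho>2\delta$, and $|\nabla\Psi|\lesssim\kappa$ elsewhere.

Suppose that, outside $D_1$, a function $z$ satisfies the boundary conditions in (1) and the equation $(-\Delta-\lambda'')z=f$, with $\lambda''=O(1)$. Testing with $\Psi^2z$ gives
$$\|\nabla(\Psi z)\|^2=\lambda''\|\Psi z\|^2+\|z\nabla\Psi\|^2+\langle\Psi f,\Psi z\rangle.$$
By (21) and (26), the left side is at least $(1-o(1))\kappa^2\|\Psi z\|^2$. After absorption,
$$\|\Psi z\|+\kappa^{-1}\|\Psi\nabla z\|\lesssim\|z\|_{\Omega\setminus D_1}+\|\Psi f\|. \tag{29}$$
For $z=u$ we have $f=0$, and the right side is $O(1)$. From now on let $z=\alpha u'-u$ and $Z=\|z\|_{\Omega\setminus D_1}$. Then $\lambda''=\lambda'$ and $f=-\epsilon_\lambda u$, so the right side of (29) is $O(Z+\epsilon_\lambda)$.

***The flux across the barrier.*** Let $\varphi$ be the piecewise linear function of the inner distance to $D_2$ which equals $1$ up to distance $\ell/2-\delta$ and $0$ beyond $\ell/2$. Test the equation for $u$ with $\varphi u'$, test that for $u'$ with $\varphi u$, and subtract. After multiplication by $\alpha$,
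$$\epsilon_\lambda\int\varphi\,u\,(u+z)\,dx=\int\nabla\varphi\cdot(z\nabla u-u\nabla z)\,dx.$$
On the support of $\nabla\varphi$ we have $\Psi^2\ge e^{(1-\delta)(\ell-6\delta)\kappa}$. Hence (29) gives, for small $d$,
$$\epsilon_\lambda\Big|\int\varphi\,u\,(u+z)\,dx\Big|\le e^{-\ell'\kappa}(Z+\epsilon_\lambda). \tag{30}$$

For $\alpha=1$, (28) and (30) give $\int\varphi uu'\,dx\lesssim d^{-6}e^{-\ell'\kappa}$. Also $\int(1-\varphi)uu'\,dx\le\|u\|_{\Omega\setminus D_2}\le\sqrt\vartheta+o(1)$. This proves the second assertion.

For the first, consider a cell in which the two clouds agree. Test the equation for $z$ with $\zeta^2z$, where $\zeta\in C_0^\infty(B_j)$ equals $1$ on $B(O_j,d/2)$. Friedrichs' inequality gives
$$\|z\|_{B_j}\lesssim\|z\|_{B_j\cap\Omega'}+d^2\epsilon_\lambda\|u\|_{B_j}.$$
Thus $Z\lesssim\|z\|_{\Omega'}+d^2\epsilon_\lambda$.

We have $\int\varphi u^2\,dx\ge\frac12-o(1)$. If $\|z\|_{\Omega'}$ is below a small constant, the integral in (30) is at least $\frac14$. Then (30) and (28) give $\|z\|_{\Omega'}\gtrsim\epsilon_\lambda e^{\ell'\kappa}\gtrsim d^6e^{\ell'\kappa}$. $\square$

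### Completion of the proof of Theorem 3

By Lemma 6 and (25), $\gamma_1\ge d^{\,6\sqrt{\tau/\tau_*}+o(1)}$. Also $\eta^3=d^{6-o(1)}$, $\varepsilon\sqrt\mu=d^{3-o(1)}$ and $\lambda_1\lesssim\mu=d^{-o(1)}$. The upper bounds in (i) follow from Theorem 1.

For the examples, choose $x_1,x_2\in\Omega$ at inner distance close to $L$. Apply Lemma 8 with $D_1=B(x_1,r)$ and $D_2=B(x_2,r/2)$, where $r$ is small. Then $\ell'$ may be taken arbitrarily close to $L$, and $d^6e^{L\kappa}=d^{\,\omega}$ by (25). A diagonal choice with $\ell'\to L$ and $\vartheta\to0$ gives the lower bound in (i) and assertion (ii). $\square$

*Remark.* The constant $\tau_*$ refers to clouds that may fill $\Omega$. Keeping the cloud at distance at least $1$ from $\partial\Omega$, as in [2], does not in general change the order $d^3\log^2(1/d)$. In the ball $\Omega=B(0,7)$ used for the computations of [2], take $D_1=B(0,3)$ and $D_2=\{6<|x|<7\}$. Then
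$$\nu(D_2)\ge(6/7)^2\pi^2/4>\pi^2/9=\nu(D_1).$$
Lemma 8 with $\ell=3$ gives the conclusion of Theorem 3(ii) within this smaller class of clouds whenever $\tau>4\sqrt2/\pi$. We do not compute the exact constant for that class.

## Appendix: proof of Lemma 1

Write
$$g(x,y)=\Phi(x-y)+q(x-y)-h(x,y),\qquad q(x)=\frac{\cos k|x|-1}{4\pi|x|}.$$
The function $q$ vanishes at $0$ and has Lipschitz constant $O(\lambda)$. The function $h$ is symmetric, and it is smooth on $\overline B\times B(0,\frac12)$ uniformly in $\lambda$. Moreover,
$$h(x,0)=h_0\frac{\sin k|x|}{k|x|},\qquad h_0=\frac{k\cot k}{4\pi}.$$
In particular $0\le g(x,y)\lesssim\Phi(x-y)$ for $y\in K$, so $0\le p\lesssim P$.

***Proof of (a).*** The first moments of $\sigma$ vanish. Hence integrating a smooth function against $\sigma$ gives its value at $0$ up to $O(\eta^2)$. Apply this to $h(x,\cdot)$, to $\Phi(x-\cdot)$ for $|x|\ge\frac14$, and to the Poisson kernel, whose value at $0$ is $s/(4\pi)$. With the Lipschitz bound for $q$, this gives both formulae in (a).

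On $K$ we have $p=1+e$, where
$$e(x)=t\int\{q(x-y)-h(x,y)+h_0\}\,d\sigma(y).$$
The gradient of $h$ vanishes at $(0,0)$. Therefore
$$|e|+\eta|\nabla e|\lesssim c(\lambda\eta+\eta^2)\quad\text{in }B(0,2\eta), \tag{A.1}$$
and $\frac12\le p\le2$ on $K$.

We need a better bound for the mean of $e$. For $x,y\in K$, the expression $h(x,y)-h(x,0)-h(0,y)+h_0$ is a bilinear form plus $O(\eta^3)$. The bilinear form has zero integral against $\sigma\otimes\sigma$. Since $h(x,0)-h_0=O(\lambda\eta^2)$, we obtain
$$\Big|\int e\,d\sigma\Big|\lesssim c(\lambda\eta+\eta^3). \tag{A.2}$$

***Proof of (b).*** The comparison principle gives $|Sf|\le2p\max_K|f|$, and both sides vanish on $\partial B$. It remains to use (a) and the bound $\|P\|_B\lesssim c$.

***Proof of (c).*** Put $\phi=w-w(0)(1+e)$. Since $p=S(1+e)$, we have $Sw=w(0)p+S\phi$. The bound for $\max_K|\phi|$ follows from (A.1).

Let $Q=\|\nabla w\|_B+c|w(0)|$. In $B(0,\frac12)$, the derivatives of $w$ of orders one to three are $O(\|\nabla w\|_B)$. In particular $\lambda|w(0)|=|\Delta w(0)|\lesssim\|\nabla w\|_B$. With (A.1), this gives
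$$|\phi|+\eta|\nabla\phi|\lesssim\eta Q\ \text{ in }B(0,2\eta),\qquad \Big|\int\phi\,d\sigma\Big|\lesssim\eta^2Q.$$
Let $\zeta\in C_0^\infty(B(0,2\eta))$ equal $1$ on $B(0,\eta)$, with $|\nabla\zeta|\lesssim1/\eta$. We have $\int|\nabla P|^2\,dx=c$, and Hardy's inequality gives $\|P\|^2_{B(0,2\eta)}\lesssim c\eta^2$. By minimality,
$$E[S\phi]\le E[\zeta P\phi]\lesssim c\eta^2Q^2. \tag{A.3}$$

The $L_2$ bound is obtained by duality. Let $\|f\|_B=1$, and let $\psi\in H^2\cap H^1_0(B)$ solve $-(\Delta+\lambda)\psi=f$. On $K$,
$$\psi=\psi(0)p+\psi_1,\qquad \psi_1=\zeta\,\{\psi-\psi(0)(1+e)\}.$$
The embeddings of $H^2$ in $W^{1,6}$ and in $C^{0,1/2}$ give $E[\psi_1]\lesssim\eta^2$. The value of $E(S\phi,\psi)$ depends only on $\psi|_K$, and $E(p,f')=t\int f'\,d\sigma$ for $f'\in H^1_0(B)$. Hence
$$\int_Bf\,S\phi\,dx=E(S\phi,\psi)=t\psi(0)\int\phi\,d\sigma+E(S\phi,\psi_1)=O(\eta^{5/2}Q).$$

***Proof of (d).*** Expanding $E[w(0)p+S\phi]$ with the same formula for $E(p,\cdot)$ gives the identity
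$$E[Sw]=t\,w(0)^2+2t\,w(0)\int(w-w(0))\,d\sigma+E[S\phi]-t\,w(0)^2\int e\,d\sigma.$$
The last two terms are bounded by (A.3) and (A.2). $\square$
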